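\documentclass[a4paper,12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P^2}
\newcommand{\CC}{\mathcal C}

\title{Sinks and invariant cones in the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f$ be a holomorphic endomorphism of $\PP$ of degree at least two. We prove that no attracting set of $f$ is partially hyperbolic. We deduce that every neighbourhood of $f$ contains finitely many maps whose composition has an attracting fixed point.
\end{abstract}

\section{Introduction}

Let $f$ be a holomorphic endomorphism of $\PP$ of algebraic degree $d\geq 2$. A non-empty open set $U$ is a \textit{trapping region} if $f(\overline U)\subset U$, the case $U=\PP$ being allowed, and $\bigcap_n f^n(U)$ is then an \textit{attracting set}. Such a set need not contain a sink: Forn\ae ss and Weickert \cite{FW} and Jonsson and Weickert \cite{JW} study chaotic examples. A basic problem is to decide whether the absence of sinks can be robust. On $\mathbb P^1$, it is tied to the problem of invariant line fields \cite{MSS}.

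Robustness can be required of the maps close to $f$, or of all their compositions. We solve the problem on $\PP$ in the second sense. The first one is not settled here, see Remark \ref{rk final}.

\begin{theorem}\label{th sinks}
Let $U$ be a trapping region for $f$ and let $V$ be a neighbourhood of the identity in $\mathrm{PGL}_3(\mathbb C)$. Then there are $A_1,\ldots,A_n\in V$ such that
$$f\circ A_n\circ\cdots\circ f\circ A_1$$
has an attracting fixed point in $U$.
\end{theorem}

In particular, the semigroup generated by a non-empty open set of endomorphisms of degree $d$ always contains a map with non-empty Fatou set.

On $\mathbb P^1$, the analogous statement is proved by closing a critical orbit. On $\PP$, a critical point kills in general only one direction, and the other one could be protected by an invariant cone. By a \textit{cone field} on $U$ we mean a family
$$\CC_x=\{v\in T_x\PP\,|\,Q_x(v)\geq 0\},$$
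where $Q$ is a continuous field of Hermitian forms of signature $(1,1)$. A trapping region is \textit{partially hyperbolic} if it carries a cone field such that, for some $N\geq1$ and every non-zero $v\in\CC$,
$$Q(Df^Nv)>0\quad\mbox{and}\quad\|Df^Nv\|>\|v\|.$$
Outside the cone, $f$ may contract, expand or fold. In real dynamics this is the usual source of robust attractors without sinks. Viana's maps \cite{Vi} are of this kind, with folds and two positive Lyapunov exponents. Most of our work goes into the following result, which concerns a single map.

\begin{theorem}\label{th cones}
A holomorphic endomorphism of $\PP$ of degree $d\geq2$ has no partially hyperbolic trapping region.
\end{theorem}

The closest earlier result that we know is due to Bonifant, Dabija and Milnor \cite{BDM}. They show that an invariant elliptic curve, along which $f$ is always uniformly expanding, is never an attracting set. Theorem \ref{th cones} requires no invariant curve and no hyperbolicity in the weak direction. For uniformly hyperbolic maps see \cite{FS}, and for the general theory of attracting sets see \cite{Di}, \cite{Ta}.

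The main step is to show that the weak direction has to be contracted. Denote by $m(L)$ the smallest singular value of a linear map $L$ between Hermitian planes, so that $m(L)\|L\|=|\det L|$.

\begin{lemma}\label{le key}
Suppose that $U$ is a partially hyperbolic trapping region, with $N=1$. Then there is a non-empty open set $O\subset U$ such that $f(O)\subset O$ and $m(Df^n)\to0$ uniformly on $O$.
\end{lemma}

Dujardin \cite{Du} found a non-expanded direction at almost every point outside the support of the equilibrium measure, with respect to the trace of the Green current. Here we need a bound at every point. We get it by showing that the preimages of a random line consist mostly of graphs of a fixed size. Counting such graphs is a method of Bedford, Lyubich and Smillie \cite{BLS}, see also \cite{dT}. Once Lemma \ref{le key} is known, the weak direction is holomorphic, as in Ghys' work on Anosov systems \cite{Gh}, and this is incompatible with the positivity of $T\PP$. We pass from Theorem \ref{th cones} to Theorem \ref{th sinks} by ideas of Franks \cite{Fr} and Ma\~n\'e \cite{Ma}. Critical points play a similar role for $C^1$ maps of real surfaces in \cite{LR}.

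Norms refer to the Fubini-Study metric. Its form $\omega=dd^c\log\|Z\|$ is normalized so that lines have area $1$. A \textit{unitary chart} is the image of the standard affine chart by a unitary transformation, and $\Delta_r$ is the disk $\{|t|<r\}$ in $\mathbb C$. The letters $c$ and $C$ stand for positive constants which may change from line to line.

\section{Minimal sets}\label{sec min}

Let $U$ be a trapping region. Let $V$ be a relatively compact open neighbourhood of the identity in $\mathrm{PGL}_3(\mathbb C)$, so small that $f(\overline V\cdot\overline U)\subset U$. A \textit{$V$-word} of length $n\geq1$ is a map $f\circ A_n\circ\cdots\circ f\circ A_1$ with $A_j\in V$. We also fix an open neighbourhood $V'\Subset V$ of the identity.

By Zorn's lemma, there is a set $M$ which is minimal among the non-empty compact subsets of $\overline U$ satisfying $f(V\cdot M)\subset M$. Put
$$W=f(V\cdot M),\qquad K=f(\overline{V'}\cdot M).$$
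As $f$ is an open map, $W$ is open and
$$f(M)\subset \mathrm{int}\,K\subset K\subset W\subset M.$$
The set $K$ is compact, and each $V'$-word sends $M$ into $K$.

The following elementary fact replaces Franks' lemma. It is proved by taking $A$ linear in a unitary chart centered at $x$.

\begin{lemma}\label{le franks}
There is $\epsilon\in(0,1)$ with the following property. If $x\in\PP$ and $B$ is an endomorphism of $T_x\PP$ with $\|B-\mathrm{Id}\|\leq\epsilon$, then some $A\in V'$ fixes $x$ and has differential $B$ there.
\end{lemma}

\begin{lemma}\label{le connect}
Every $x\in M$ is sent to every $y\in W$ by some $V$-word. For $y\in K$, its length can be bounded independently of $x$ and $y$.
\end{lemma}
\textit{Proof}. By minimality, the images of $x$ under $V$-words are dense in $M$. Write $y=f(z)$ with $z\in V\cdot M$. The open set $V^{-1}\cdot z$ meets $M$, so it contains an image of $x$, and one more step leads to $y$. The pairs $(x,y)$ which are joined by a word of a given length form an open set. The second assertion follows from the compactness of $M\times K$.
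\hfill $\Box$

\medskip
We shall need to know that volume grows more slowly than area. Estimates of this type, and the idea of averaging over automorphisms close to the identity, appear in the works of Dinh \cite{Di} and Taflin \cite{Ta}. We give a direct proof of the version that we use.

\begin{lemma}\label{le volume}
Assume that $\overline U\neq\PP$. There is a sequence $(A_j)_{j\geq1}$ in $V$ such that the words $F_n=f\circ A_n\circ\cdots\circ f\circ A_1$ satisfy
$$\liminf_{n\to\infty}\ d^{-n}\int_K F_n^*\omega^2=0.$$
\end{lemma}
\textit{Proof}. Let $\Omega$ be a smooth real $(2,2)$-form of integral $1$ supported outside $\overline U$. There is a smooth real $(1,1)$-form $\Phi$ such that $dd^c\Phi=\omega^2-\Omega$. Let $\nu$ be a probability measure on $\mathrm{PGL}_3(\mathbb C)$ with a smooth density which is positive exactly on $V$. For a $(1,1)$-form $R$, define
$$\Pi R=d^{-1}\int A^*f^*R\ d\nu(A).$$
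Then $\Pi^nR$ is the expectation of $d^{-n}F_n^*R$ when the $A_j$ are independent with law $\nu$.

The forms $\Pi^n\omega$ are positive, closed and of mass $1$, and $\pm\Pi^n\Phi\leq C\,\Pi^n\omega$. As the group acts transitively, convolution with $\nu$ sends forms of bounded mass to a bounded set in the $C^\infty$ topology. Hence, along a common subsequence, the Ces\`aro means of $\Pi^n\omega$ and $\Pi^n\Phi$ converge smoothly to $\Pi$-invariant forms $\Theta$ and $\Psi$. The form $\Theta$ is closed and $\pm\Psi\leq C\Theta$.

We identify real $(1,1)$-forms with Hermitian forms. Let $R$ be a smooth $\Pi$-invariant form which is non-negative at each point of $M$. We claim that if $R_x(v)=0$ for some $x\in M$ and $v\neq0$, then $R=0$ on $W$. Indeed, the invariance gives $(f^*R)_{Ax}(DA\,v)=0$ for all $A\in V$. The vectors $DA\,v$ fill an open subset of $T\PP$. So $f^*R=0$ on $V\cdot x$, and $R=0$ on $f(V\cdot x)$. The claim follows by repeating this and using Lemma \ref{le connect}.

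If $\Theta$ is degenerate at some point of $M$, then $\Theta=\Psi=0$ on $W$. Otherwise, let $t$ be the least real number such that $t\Theta-\Psi\geq0$ on $M$. The claim gives $\Psi=t\Theta$ on $W$. In both cases $dd^c\Psi=0$ on $W$.

On $W$, the form $dd^c\Pi^n\Phi$ is the expectation of $d^{-n}F_n^*\omega^2$. Therefore, the expectations of the non-negative variables $d^{-n}\int_KF_n^*\omega^2$ have lower limit $0$. By Fatou's lemma, almost every sequence has the required property.
\hfill $\Box$

\section{Invariant cones}\label{sec cones}

We begin with a fact of linear algebra.

\begin{lemma}\label{le linear}
Let $L$ be a linear map between Hermitian planes, $u$ a unit vector, $\ell$ a unit covector and $0<\delta<1$. Assume that $\ell'(Lu')\neq0$ whenever $\|u'-u\|\leq\delta$ and $\|\ell'-\ell\|\leq\delta$. Then $\|L\|\leq3\delta^{-3}|\ell(Lu)|$.
\end{lemma}
\textit{Proof}. Varying $\ell'$ gives $|\ell(Lu')|\geq\delta\|Lu'\|$ for each such $u'$. Varying $u'$ gives $|\ell(Lu)|\geq\delta\|\ell\circ L\|$. So, for a unit vector $e$,
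$$\delta\|Le\|\leq\|L(u+\delta e)\|+\|Lu\|\leq3\delta^{-1}\|\ell\circ L\|\leq3\delta^{-2}|\ell(Lu)|.$$
\hfill $\Box$

\medskip
In the rest of this section and in the next one, $U$ is a partially hyperbolic trapping region with $N=1$. Replacing $U$ by a relatively compact open neighbourhood of $f(\overline U)$ in $U$, we may assume that the cone conditions hold on $\overline U$.

Observe that $\overline U\neq\PP$. Otherwise, the eigenlines of $Q$ would split $T\PP$ into two continuous line bundles. Their degrees would be integers with sum $c_1(\PP)=3$ and product $c_2(\PP)=3$, which is impossible. Thus Lemma \ref{le volume} applies.

For small $\eta>0$, consider the wider cone $\CC^+=\{Q(v)\geq-\eta\|v\|^2\}$ and the narrower cone $\CC^-=\{Q(v)\geq\eta\|v\|^2\}$. By compactness, we can choose $\eta$, $V$ and $\lambda>1$ such that over $\overline U$, for all $A\in V$, the differential of $f\circ A$ sends $\CC^+$ into $\CC^-$ and expands its vectors by at least $\lambda$. Let $\CC^*_x$ be the set of non-zero covectors $\ell$ such that $Q_x\leq0$ on $\ker\ell$.

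\begin{lemma}\label{le dom}
There are $c,C>0$ and $\theta<1$ with the following property. Let $F$ be a $V$-word of length $n$, $x\in\overline U$ and $L=DF(x)$. If $v\in\CC_x$ and $\ell\in\CC^*_{F(x)}$ have norm $1$, then
$$|\ell(Lv)|\geq c\|L\|\qquad\mbox{and}\qquad|\det L|\leq C\theta^n\|Lv\|^2.$$
\end{lemma}
\textit{Proof}. Vectors close to $v$ belong to $\CC^+$, and covectors close to $\ell$ do not vanish on $\CC^-\setminus\{0\}$. This holds uniformly, so the first inequality follows from Lemma \ref{le linear}.

The projectivized cones are round disks. Each step of $F$ sends the disk $\mathbb P(\CC^+)$ holomorphically into $\mathbb P(\CC^-)$. Hence it contracts the Poincar\'e metrics of the open disks $\mathbb P(\CC^+)$ by a uniform factor $\theta<1$. On $\mathbb P(\CC)$ these metrics are comparable with the spherical one, and the spherical derivative of $L$ at $[v]$ is $|\det L|/\|Lv\|^2$.
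\hfill $\Box$

\medskip
If an immersed holomorphic curve has a local lift $Z(t)$ to $\mathbb C^3\setminus\{0\}$, we define its \textit{curvature} by
$$\kappa=\frac{\|Z\|^3\,|\det(Z,Z',Z'')|}{\|Z\times Z'\|^3},$$
where $\times$ is the bilinear cross product. It depends neither on the lift nor on the parameter. At the center of a unitary chart, a curve $z(t)$ has curvature $|\det(z',z'')|/\|z'\|^3$.

\begin{lemma}\label{le curvature}
Consider the pieces of lines in $\overline U$ which are tangent to $\CC$. Their images under $V$-words have uniformly bounded curvature.
\end{lemma}
\textit{Proof}. Let a curve have unit tangent vector $v\in\CC_x$ and curvature $\kappa$ at $x$, and put $L=D(f\circ A)(x)$. By the chain rule in unitary charts centered at $x$ and at its image, the image curve has curvature at most
$$\frac{|\det L|}{\|Lv\|^3}\,\kappa+C.$$
By Lemma \ref{le dom} and the expansion, the product of the factors $|\det L|/\|Lv\|^3$ over $j$ consecutive steps is at most $C\theta^j$. As lines have zero curvature, we get the bound $C\sum_j\theta^j$.
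\hfill $\Box$

\section{Contraction of the weak direction}

We will use two classical results on functions of one variable.
\begin{enumerate}
\item[i)] (Dufresnoy, see \cite[Theorem 6.1]{Ha}.) If $\varphi:\Delta_r\to\mathbb P^1$ is holomorphic and its area, counted with multiplicity, is at most half of that of $\mathbb P^1$, then $\|\varphi'(y)\|\leq C/(r-|y|)$ for an absolute constant $C$.
\item[ii)] (Milloux and Beurling, see \cite[Chapter IV]{Ne}.) There is an absolute constant $\beta>0$ with the following property. If $w$ is holomorphic on a disk, $|w|\leq1$, and $|w|\leq s\leq 1$ on a path from the center to the boundary, then $|w|\leq s^\beta$ on the concentric disk of half the radius.
\end{enumerate}

Lift $f$ to a homogeneous polynomial map of $\mathbb C^3$, and lift the elements of $V$ to $\mathrm{SL}_3(\mathbb C)$. Let $F_n$ be the words given by Lemma \ref{le volume} and let $\widetilde F_n$ be their lifts. A telescopic sum shows that $u_n=d^{-n}\log\|\widetilde F_n\|$ converges on $\mathbb C^3\setminus\{0\}$ to a plurisubharmonic function $u$, with
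\begin{equation}\label{eq green}
\big|u_n(Z)-\log\|Z\|\big|\leq C,\qquad|u_n-u|\leq Cd^{-n}.
\end{equation}

\begin{proposition}\label{prop bound}
There is a constant $C$ such that $m(DH(p))\leq C$ for every $V'$-word $H$ and every $p\in f(M)$.
\end{proposition}
\textit{Proof}. Take a unitary chart $(x,y)$ centered at $p$ in which $\partial_x$ spans the positive eigenline of $Q_p$. There is $a\in(0,1/10)$, independent of $p$, such that the bidisk $\mathbb B=\Delta_{2a}^2$ lies in $K$ and $\partial_x\in\CC$ on $\mathbb B$.

Let $k$ be the length of $H$ and put $g_n=F_n\circ H$. Fix $0<\delta<a/8$ and put $D=\Delta_\delta\times\{0\}$. We let $n$ tend to infinity along a subsequence given by Lemma \ref{le volume}. As $H(\mathbb B)\subset K$ and $H$ has topological degree $d^{2k}$,
\begin{equation}\label{eq vol}
\int_{\mathbb B}g_n^*\omega^2\leq d^{2k}\int_KF_n^*\omega^2=o(d^n).
\end{equation}
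The symbols $o(\cdot)$ and the meaning of ``$n$ large'' may depend on $p$, $H$ and $\delta$. The constants $c$, $C$, $C_0$, $C_1$ and $C_2$ do not.

If $L=Dg_n(z)$ with $z\in\mathbb B$, then $\|L\partial_x\|\geq c\lambda^n$, and $\|L\partial_y\|\leq C\|L\partial_x\|$ by Lemma \ref{le dom}. So there is $C_0\geq1$ such that, for all $\xi\in\mathbb C$,
\begin{equation}\label{eq slope}
|\xi|\leq C_0+C_0\lambda^{-n}\|L(\xi\partial_x+\partial_y)\|.
\end{equation}
Put $b=a/(8C_0)$. We look for a graph $x=h(y)$ over $\Delta_b$ which meets $D$ and is sent by $g_n$ into a line, with area less than $1/2$.

\medskip
\noindent\textit{Step 1: three averages}. Let $\check\omega$ be the Fubini-Study form of the dual plane, and let $\Lambda$ be a random line with law $\check\omega^2$. Put $\Gamma=g_n^{-1}(\Lambda)\cap\mathbb B$.

Let $N_0$ be the number of points of $\Gamma\cap D$. Almost surely $N_0\leq d^{n+k}$. By Crofton's formula, $\mathbb E(N_0)=\int_Dg_n^*\omega$. We claim that
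\begin{equation}\label{eq many}
\liminf d^{-n}\,\mathbb E(N_0)>0.
\end{equation}
The argument is classical, see \cite{Ue}. Let $Z$ be a holomorphic lift of $H|_D$. If \eqref{eq many} fails, then $u\circ Z$ is harmonic, and we can change the lift so that $u\circ Z=0$. By \eqref{eq green}, $\log\|\widetilde F_n\circ Z\|$ is then bounded uniformly in $n$. So the derivative of $g_n|_D$ at $p$ is bounded, which contradicts the expansion in the cone.

Next, put $S=\int_\Gamma g_n^*\omega$. By Crofton's formula and \eqref{eq vol}, $\mathbb E(S)=o(d^n)$.

Finally, for $z\in\mathbb B$, let $\gamma_n(z)$ be the line through $g_n(z)$ with direction $Dg_n(z)\partial_x$. If $Z(x,y)$ is a lift of $g_n$, then $Y=Z\times Z_x$ is a lift of $\gamma_n$. From $Y\times Y_x=\det(Z,Z_x,Z_{xx})Z$ we get
$$\det(Y,Y_x,Y_y)=-\det(Z,Z_x,Z_{xx})\det(Z,Z_x,Z_y).$$
In other words,
\begin{equation}\label{eq gauss}
\gamma_n^*\check\omega^2=\kappa^2\,g_n^*\omega^2,
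\end{equation}
where $\kappa$ is the curvature of the images of the horizontal lines. We call \textit{tangency points} the points of $\gamma_n^{-1}(\Lambda)$, and denote their number by $N_1$. By Lemma \ref{le curvature}, \eqref{eq vol} and \eqref{eq gauss}, $\mathbb E(N_1)=o(d^n)$.

Away from the tangency points, $\Gamma$ is locally a graph over the $y$-axis. Almost surely, $\Lambda$ is a regular value of $\gamma_n$ and no tangency point lies in $D$. We only consider such lines. By \eqref{eq gauss}, both $\kappa$ and $\det Dg_n$ are then non-zero at the tangency points. So $\Gamma$ is smooth, and its projection to the $y$-axis has local degree two at these points.

\medskip
\noindent\textit{Step 2: good graphs}. For $(x_0,0)\in\Gamma\cap D$, let $r\in(0,b]$ be the largest radius for which there is a holomorphic function $h:\Delta_r\to\Delta_a$ with $h(0)=x_0$ and with graph in $\Gamma$. As $\Gamma$ is smooth, the identity principle shows that different points give disjoint graphs. Put $\varphi(y)=g_n(h(y),y)\in\Lambda$. We say that the graph is \textit{good} if $\varphi$ has area less than $1/2$ and if the closure of the graph contains no tangency point.

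At most $2S$ graphs fail the first condition. If a graph accumulates at a tangency point $(x_*,y_*)$, then $r=|y_*|$, and near $y_*$ the graph is one of the two local branches of $\Gamma$ over $\Delta_r$. So at most $2N_1$ graphs fail the second condition.

For a good graph, i) and \eqref{eq slope} give $|h'(y)|\leq C_0+C_1\lambda^{-n}/(r-|y|)$. Integrating along rays, we obtain
$$|h(y)|\leq\frac a4+C_1\lambda^{-n}\log\frac r{r-|y|}.$$
Hence
\begin{equation}\label{eq inside}
|h(y)|\leq\frac a2\quad\mbox{for}\quad|y|\leq(1-\epsilon_n)r,\qquad\mbox{where}\quad\epsilon_n=\exp\Big(-\frac{a\lambda^n}{4C_1}\Big).
\end{equation}

\medskip
\noindent\textit{Step 3: exceptional lines}. We construct a set $\mathcal E_n$ of lines, whose probability tends to $0$, such that for $\Lambda\notin\mathcal E_n$ all good graphs have radius $r=b$.

Let $C_2>1$ be a Lipschitz constant for the maps $f\circ A$, $A\in V$, and put $R_n=C_2^{n+k}$. Put $\rho_n=c/R_n$, with $c$ so small that $\rho_n<a/40$ and that $g_n$ sends balls of radius $4\rho_n$ into balls of radius $1/10$. By Cauchy's estimates and $\|Dg_n\partial_x\|\geq c$, the map $\gamma_n$ is $CR_n^2$-Lipschitz on $\Delta_a^2$. Choose a $\rho_n$-dense subset $X_n$ of $\Delta_a$ with at most $CR_n^2$ points. Put $\eta_n=\epsilon_n^{\beta/2}$, and let $\mathcal E_n$ be the $\eta_n$-neighbourhood of $\gamma_n(X_n\times\Delta_b)$. It is covered by $CR_n^6\eta_n^{-2}$ balls of radius $2\eta_n$, in a space of real dimension four. So its probability is at most $CR_n^6\eta_n^2$. This tends to $0$, because $\epsilon_n$ is doubly exponentially small.

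Consider a good graph with $r<b$. If $\sup|h|<a$, then the cluster set of $h$ at each point of $\partial\Delta_r$ is finite and connected. It is therefore a single point, near which $\Gamma$ is a graph. Then $h$ extends to a larger disk, contrary to the choice of $r$. So there is $y_1\in\Delta_r$ such that $x_1=h(y_1)$ satisfies $|x_1|>3a/4$. By \eqref{eq inside}, a radial segment of length at most $\epsilon_n$ starting at $y_1$ is sent by $h$ to a path $\sigma$ from $x_1$ to $\overline\Delta_{a/2}$.

Take a unitary chart $(w_1,w_2)$ centered at $g_n(x_1,y_1)$ in which $\Lambda=\{w_2=0\}$, and write
$$g_n(x,y_1)=(w_1(x),w_2(x))\quad\mbox{for}\quad|x-x_1|<4\rho_n.$$
Both functions are bounded by $1$. The path $\sigma$ leaves this disk, and until then $|w_2|\leq CR_n\epsilon_n$ on it. By ii) and Cauchy's estimates,
$$|w_2(x)|+|w_2'(x)|\leq CR_n(R_n\epsilon_n)^\beta\quad\mbox{for}\quad|x-x_1|\leq\rho_n.$$
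Moreover, $\|(w_1',w_2')\|\geq c$. So for $n$ large, $\gamma_n(x,y_1)$ is at distance less than $\eta_n$ from $\Lambda$ for all these $x$. One of them belongs to $X_n$, hence $\Lambda\in\mathcal E_n$.

\medskip
\noindent\textit{Step 4: conclusion}. As $N_0\leq d^{n+k}$, the lines of $\mathcal E_n$ contribute $o(d^n)$ to $\mathbb E(N_0)$. By Step 1, for $n$ large there is $\Lambda\notin\mathcal E_n$ with $N_0>2S+2N_1$. So there is a good graph $h$ of radius $b$ through a point $(x_0,0)\in D$.

By i), there is $b'>0$, depending only on $b$, such that $\varphi(\Delta_{b'})$ lies in a ball of radius $1/10$. Let $\ell$ be a unit linear form on $\mathbb C^3$ such that $|\ell(Y)|\geq\|Y\|/2$ above this ball. Let $Z(y)$ be a holomorphic lift of $H(h(y),y)$. On $\Delta_{b'}$, the function $u_n\circ Z$ differs by at most $\log 2$ from the harmonic function $d^{-n}\log|\ell(\widetilde F_n\circ Z)|$. By \eqref{eq green}, we can therefore change the lift so that $c\leq\|Z\|\leq C$ on $\Delta_{b'}$. Cauchy's estimates give
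$$\big\|DH(x_0,0)\big(h'(0)\partial_x+\partial_y\big)\big\|\leq C,$$
and so $m(DH(x_0,0))\leq C$. As $|x_0|<\delta$, it remains to let $\delta$ tend to $0$.
\hfill $\Box$

\vspace{0.5cm}
\noindent\textit{Proof of Lemma \ref{le key}}. The set $O=f(W)$ is open, contained in $f(M)$, and satisfies $f(O)\subset O$. Let $p\in O$. By Lemma \ref{le franks}, there are $A_j\in V'$ fixing $f^{j-1}(p)$ with differential $(1+\epsilon)\mathrm{Id}$. The corresponding word $H$ of length $n$ satisfies $DH(p)=(1+\epsilon)^nDf^n(p)$. Proposition \ref{prop bound} gives $m(Df^n(p))\leq C(1+\epsilon)^{-n}$.
\hfill $\Box$

\section{Existence of sinks}

We first exclude invariant cones, and then show that the absence of sinks would produce them.

\medskip
\noindent\textit{Proof of Theorem \ref{th cones}}. Suppose that there is a partially hyperbolic trapping region. After replacing $f$ by $f^N$, we are in the setting of Section \ref{sec cones}. Let $O$ be given by Lemma \ref{le key}. Choose a smooth section $[\ell_0]$ of $\mathbb P(T^*\PP)$ near $\overline U$, with values in $\CC^*$ over $\overline U$. For instance, approximate the annihilator of the negative eigenline of $Q$. Define
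$$[\ell_n](x)=[\ell_0(f^n(x))\circ L],\qquad L=Df^n(x).$$
These sections also take their values in $\CC^*$.

By Lemma \ref{le dom}, $\|\ell\circ L\|\geq c\|L\|$ for all unit covectors $\ell\in\CC^*$. So the map $[\ell]\mapsto[\ell\circ L]$ has Lipschitz constant at most $C|\det L|/\|L\|^2\leq C\theta^n$ on $\mathbb P(\CC^*)$. It follows that $[\ell_n]$ converges uniformly to an invariant section $[\ell]$ with values in $\CC^*$. Since $f^n$ and $L$ are holomorphic in $x$, the chain rule also gives
$$\|\overline\partial[\ell_n]\|\leq C\,\frac{|\det L|}{\|L\|^2}\,\|L\|\,\sup_{\overline U}\|\overline\partial[\ell_0]\|\leq C\,m(L).$$
This tends to $0$ uniformly on $O$. Hence $[\ell]$ defines a holomorphic line subbundle $\mathcal N$ of $T^*\PP$ over $O$.

The form $\Xi=dd^c\log\|s\|$ does not depend on the choice of a local holomorphic frame $s$ of $\mathcal N$. Given a local holomorphic lift $Z$ of the points of $\PP$, the covector $s$ is induced by a non-zero linear form $\alpha$ on $\mathbb C^3$, which vanishes on $Z$ and depends holomorphically on the point. We have $\|s\|=\|\alpha\|\|Z\|$, so $\Xi\geq\omega$.

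Put $J_n(x)=\|\ell(f^n(x))\circ Df^n(x)\|$, where $\ell$ has norm $1$. Then $c\leq J_n\leq C^n$. As $(f^n)^*s$ is again a holomorphic frame of $\mathcal N$, we get on $O$
$$(f^n)^*\omega\leq(f^n)^*\Xi=\Xi-dd^c\log J_n.$$
Let $\chi\geq0$ be a non-zero test function on $O$. Integration by parts gives
$$\int\chi\,(f^n)^*\omega\wedge\omega\leq Cn.$$
But $\|Df^n\|\geq\lambda^n$ on $O$, so this integral is at least $c\lambda^{2n}$. This is a contradiction.
\hfill $\Box$

\medskip
The next lemma is a variant, for maps with critical points, of the singular value criterion of Bochi and Gourmelon \cite{BG}.

\begin{lemma}\label{le criterion}
Let $U$ be a trapping region. Assume that there are $\mu>1$ and $c_0\in(0,1)$ such that, for all $x\in U$ and $n,k\geq1$,
\begin{enumerate}
\item[a)] $\|Df^n(x)\|\geq c_0\mu^n$,
\item[b)] $\|Df^n(x)\|^2\geq c_0\mu^n|\det Df^n(x)|$,
\item[c)] $\|Df^{n+k}(x)\|\geq c_0\|Df^k(f^n(x))\|\,\|Df^n(x)\|$.
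\end{enumerate}
Then $U$ is partially hyperbolic.
\end{lemma}
\textit{Proof}. Take $N$ large. Put $L=Df^N(x)$, $L'=Df^N(f^N(x))$ and $\tau=c_0^{-1}\mu^{-N}$. By b), $m(L)\leq\tau\|L\|$. So the form
$$Q_x(v)=\|Lv\|^2-(c_0/4)^2\|L\|^2\|v\|^2$$
has signature $(1,1)$. It depends continuously on $x$. Write $L=P+P'$, where $P$ has rank one and norm $\|L\|$, and $\|P'\|\leq\tau\|L\|$. If $w$ is a unit vector in the image of $P$, then c) gives $\|L'w\|\geq(c_0-\tau)\|L'\|$.

Let $v$ be a unit vector with $Q_x(v)\geq0$. Then $\|P'v\|\leq(4\tau/c_0)\|Lv\|$, and hence
$$\|L'Lv\|\geq\Big((c_0-\tau)\Big(1-\frac{4\tau}{c_0}\Big)-\frac{4\tau}{c_0}\Big)\|L'\|\|Lv\|>\frac{c_0}4\|L'\|\|Lv\|.$$
Thus $Q(Lv)>0$. Finally, a) gives $\|Lv\|\geq c_0^2\mu^N/4>1$.
\hfill $\Box$

\vspace{0.5cm}
\noindent\textit{Proof of Theorem \ref{th sinks}}. We shrink $V$ and use the notation of Section \ref{sec min}. Suppose that no $V$-word has an attracting fixed point in $U$. We will check a), b) and c) on $K$, with $\mu=1+\epsilon$. As $\mathrm{int}\,K$ is a trapping region, this will contradict Theorem \ref{th cones}.

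Let $x\in K$ and let $F$ be a $V$-word. By Lemma \ref{le connect}, a word of bounded length sends $F(x)$ back to $x$. The composition fixes $x$, so its differential there has norm at least $1$. Therefore
\begin{equation}\label{eq lower}
\|DF(x)\|\geq c.
\end{equation}
Inserting the maps $(1+\epsilon)^{-1}\mathrm{Id}$ along the orbit of $x$ by Lemma \ref{le franks}, we obtain a).

It follows that $K$ contains a critical point $q$ of $f$. Indeed, the complement of the critical curve is an affine variety. If it contained $K$, the iterates would form a normal family on $\mathrm{int}\,K$, contrary to a).

For each $x\in K$, Lemma \ref{le connect} provides two $V$-words. The word $H_x$ first applies $f$, and then sends $f(q)$ to $x$. The word $H'_x$ first applies $f$, then sends $f(x)$ to $q$, and ends with $f$. By \eqref{eq lower}, $DH_x(q)$ and $DH'_x(x)$ have rank exactly one. Let $u_x$ be a unit vector in the image of the first map, and let $\ell_x$ be a unit covector with the same kernel as the second.

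Fix $x\in K$ and $n\geq1$. Put $y=f^n(x)$, $L_j=Df(f^{j-1}(x))$ and $L=L_n\cdots L_1$. For $0\leq j\leq n$, let $B_j$ be an endomorphism of $T_{f^j(x)}\PP$ with $\|B_j-\mathrm{Id}\|\leq\epsilon$, and let $A_j$ be given by Lemma \ref{le franks}. Then
$$H'_y\circ A_n\circ f\circ A_{n-1}\circ\cdots\circ f\circ A_0\circ H_x$$
is a $V$-word, and \eqref{eq lower} at the point $q$ shows that
\begin{equation}\label{eq nonzero}
\ell_y(B_nL_nB_{n-1}\cdots L_1B_0u_x)\neq0.
\end{equation}
Put $\widetilde L=L_nB_{n-1}\cdots B_1L_1$. Varying $B_0$ and $B_n$, we deduce from Lemma \ref{le linear} that
\begin{equation}\label{eq norm}
\|\widetilde L\|\leq C|\ell_y(\widetilde Lu_x)|.
\end{equation}
For $1\leq j<n$, choose $B_j$ to fix $L_j\cdots L_1u_x$ and to multiply the orthogonal line by $1+\epsilon$. Then $\widetilde Lu_x=Lu_x$, and
$$(1+\epsilon)^{n-1}|\det L|=|\det\widetilde L|\leq\|\widetilde L\|^2\leq C\|L\|^2.$$
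This is b).

Finally, put $L'=Df^k(y)$ and $z=f^k(y)$. By \eqref{eq nonzero}, $\ell_z(L'BLu_x)\neq0$ whenever $\|B-\mathrm{Id}\|\leq\epsilon$. Taking $B-\mathrm{Id}$ of rank one, we get
$$|\ell_z(L'Lu_x)|\geq\epsilon\,\|\ell_z\circ L'\|\,\|Lu_x\|.$$
By \eqref{eq norm} with all $B_j=\mathrm{Id}$, applied to $L$ and to $L'$, the right-hand side is at least $c\|L'\|\|L\|$. This is c).
\hfill $\Box$

\begin{remark}\label{rk final}
Our proof of Theorem \ref{th sinks} uses the freedom to choose the $A_j$ independently. It does not show that the maps with a sink are dense among the endomorphisms of $\PP$ of a fixed degree. It shows that an open set of maps without sinks, if one exists, cannot be produced by an expanded cone field, or by any other criterion which applies to compositions of nearby maps.
\end{remark}

\end{document}
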